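\documentclass[a4paper,reqno,11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\Q}{\mathcal{Q}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\EE}{\mathcal{E}}
\newcommand{\vv}{\mathrm{v}}

\title[The mass threshold for point defects on the grid]{A short proof of the mass
threshold for nonlinear point defects on the square grid}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Boni, Dovetta and Serra found that, on the two-dimensional square grid with finitely
many nonlinear point defects, normalized ground states exist above a positive
critical mass and do not exist below it. We give a short, self-contained proof of this
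theorem. One elementary inequality shows that the nonzero functions with bounded mass
and nonpositive energy form a weakly compact set, and the rest follows by scaling. The
argument also produces a ground state at the critical mass, a case that was left open.
In a separate section we recover the other existence and nonexistence theorems of the
same authors.
\end{abstract}

\maketitle

\section{Introduction}

Let $\G$ be a noncompact metric graph, let $V$ be a nonempty set of vertices, called
\emph{point defects}, and let $q\in(2,4)$. This paper concerns the energy
\[
E(u):=\frac12\|u'\|_{L^2(\G)}^2-\frac1q\sum_{\vv\in V}|u(\vv)|^q
\]
and its infimum at prescribed \emph{mass} $\mu>0$,
\[
\EE(\mu):=\inf_{u\in H^1_\mu(\G)}E(u),\qquad
H^1_\mu(\G):=\big\{u\in H^1(\G)\,:\,\|u\|_{L^2(\G)}^2=\mu\big\}.
\]
A minimizer is called a \emph{ground state} of mass $\mu$. For some $\lambda\in\R$ it
solves
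\begin{equation}\label{prob}
\begin{cases}
u''=\lambda u & \text{on each edge},\\
\sum_{e\succ\vv}u_e'(\vv)=-|u(\vv)|^{q-2}u(\vv) & \text{at each }\vv\in V,\\
\sum_{e\succ\vv}u_e'(\vv)=0 & \text{at the other vertices},
\end{cases}
\end{equation}
where the sums collect the outgoing derivatives at $\vv$.

Mass thresholds are known for diffuse power nonlinearities on lattices \cite{W} and on
the square grid \cite{ADST}; see \cite{BCDT} for recent results on grids with edges
removed. The model above was studied by Boni, Dovetta and Serra \cite{BDS}. A threshold
for the grid with both diffuse and pointwise nonlinearities was then obtained in
\cite[Theorem 1.1]{BBDT}.

The central result of \cite{BDS}, and the one with the longest proof, is its
Theorem 1.3, on the square grid $\Q$ with unit edges. Our purpose is to give a simple
proof of it, in the following slightly stronger form.

\begin{theorem}\label{thm:main}
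Let $\G=\Q$ and let $V$ be finite and nonempty. For each $q\in(2,4)$ there is
$\mu_q^*\in(0,+\infty)$, depending on $q$ and $V$, such that
\begin{equation}\label{level}
\EE(\mu)=0\quad\text{for }0<\mu\le\mu_q^*,\qquad
\EE(\mu)<0\quad\text{for }\mu>\mu_q^*.
\end{equation}
Ground states of mass $\mu$ exist if and only if $\mu\ge\mu_q^*$. Moreover,
$\mu_q^*\to0$ as $q\to2^+$.
\end{theorem}

The addition to \cite{BDS} is existence at $\mu=\mu_q^*$. For the diffuse nonlinearity
$|u|^p$ with $p\in(4,6)$, the corresponding fact is part of \cite[Theorem 1.2]{ADST}.

In \cite{BDS}, the positivity of $\mu_q^*$ is approached through spherical means, which
lead to a weighted minimization problem on the half-line. That problem is treated by
means of its Euler--Lagrange equation, decay estimates, an integral identity and
small-mass asymptotics. Existence for $\mu>\mu_q^*$ comes from a separate splitting
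argument for minimizing sequences. We replace all these steps with the inequality
\begin{equation}\label{key}
\|u\|_{L^\infty(\Q)}^n\le C_n\|u\|_{L^2(\Q)}\|u'\|_{L^2(\Q)}^{n-1},\qquad n=2,3,\dots
\end{equation}
For a nonzero function with bounded mass and nonpositive energy, the case $n=2$ bounds
$\max_V|u|$ from above, and any $n>q/(q-2)$ bounds it from below. Hence these functions
form a weakly compact set. Minimizing the mass on this set gives $\mu_q^*$, and
minimizing the energy gives the ground states. Avoiding spherical means also closes a
gap in the arXiv version of \cite{BDS}, which we describe in Appendix \ref{app}.

The tools we use are not new. We prove \eqref{key} from scratch by the classical method
of Gagliardo \cite{Ga} and Nirenberg \cite{Ni}, which was carried over to the grid in
\cite[Theorems 2.2--2.3]{ADST}. A close relative of \eqref{key} is
\cite[Lemma 2.3]{BDS}, applied there only with exponent $3$ and to periodic defects.
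Sharp pointwise inequalities on $\Z^2$ can be found in \cite{ILZ}. Minimization on an
$L^2$-ball instead of a sphere appears in \cite{BM} and, for the half-line problem, in
\cite[Lemma 5.2]{BDS}. Our test function is the usual logarithmic cut-off, also used in
\cite{BDS}. What is new is the remark that \eqref{key}, taken with two different
exponents, settles the whole problem.

For completeness we also reprove Theorems 1.1, 1.2 and 1.7--1.9 of \cite{BDS}. As in
that paper, all graphs are connected, have vertices of finite degree, and have edge
lengths bounded away from zero. The notions of periodicity are recalled in Section
\ref{sec:other}.

\begin{theorem}\label{thm:other}
Let $q\in(2,4)$.
\begin{itemize}
\item[(i)] If $\G$ is noncompact with finitely many vertices, or is $\Z$-periodic, then
$\EE(\mu)<0$ for all $\mu>0$ and all nonempty $V$. If $V$ is finite or $\Z$-periodic,
ground states exist for all $\mu>0$.
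\item[(ii)] Let $\G=\Q$. If $V$ is $\Z^2$-periodic, or if $V$ is $\Z$-periodic and
$q<3$, then $\EE(\mu)<0$ and ground states exist for all $\mu>0$.
\item[(iii)] Let $\G=\Q$. If $V$ is $\Z$-periodic and $q\ge3$, then \eqref{level} holds
for some $\mu_q^*\in(0,+\infty)$. Ground states exist for $\mu>\mu_q^*$ and do not
exist for $\mu<\mu_q^*$.
\item[(iv)] On each $\Z$-periodic graph there is an infinite set $V$ for which no
ground state exists, whatever $q$ and $\mu$. On $\Q$ this happens for
$V=(\Z\setminus\{0\})\times\{0\}$, which lies in a strip, and for
$V=(\Z\setminus\{0\})\times\Z$, which is periodic in one direction.
\end{itemize}
\end{theorem}

Section \ref{sec:prel} contains two preliminary lemmas, and Section \ref{sec:fin}
proves Theorem \ref{thm:main}. These two sections rely only on basic facts about
$H^1(\R)$ and weak convergence. Section \ref{sec:other} proves Theorem
\ref{thm:other}, and Appendix \ref{app} discusses radial symmetry.

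\subsection*{Notation}
We write $\|\cdot\|_p$ for the $L^p$ norm on the whole graph. Results of \cite{BDS} are
numbered as in its arXiv version.

\section{Preliminaries}\label{sec:prel}

We view $\Q$ as the union of the lines $\R\times\{j\}$ and $\{i\}\times\R$, with
$i,j\in\Z$. A function $u\in H^1(\Q)$ is continuous and belongs to $H^1(\R)$ on each
line, so it tends to zero at infinity along each line.

\subsection{A Gagliardo--Nirenberg inequality}

\begin{lemma}\label{lem:GN}
For every integer $n\ge2$ there is a constant $C_n$, with $C_2=2$, such that
\[
\|u\|_\infty^n\le\|(u^n)'\|_1\le C_n\|u\|_2\|u'\|_2^{n-1}\qquad\forall u\in H^1(\Q).
\]
\end{lemma}

\begin{proof}
Set $J_n:=\|(u^n)'\|_1$. Let $a_j$ and $b_i$ be the integrals of $|(u^n)'|$ over the
strips $\Q\cap\{j\le y<j+1\}$ and $\Q\cap\{i\le x<i+1\}$, so that
$\sum_ja_j=\sum_ib_i=J_n$. The two strips meet in a cell of length $2$, made of two
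edges issuing from $(i,j)$. From any point of the cell one can go to $(i,j)$ and then
to infinity along a line, staying inside either strip. Hence $|u|^n\le a_j$ and
$|u|^n\le b_i$ on the cell. It follows that
\[
\|u\|_\infty^n\le J_n,\qquad \|u^n\|_2^2\le2\sum_{i,j}a_jb_i=2J_n^2 .
\]
By the Cauchy--Schwarz inequality, $J_2\le2\|u\|_2\|u'\|_2$ and
\[
J_{n+1}\le(n+1)\|u^n\|_2\|u'\|_2\le\sqrt2\,(n+1)J_n\|u'\|_2 .
\]
The claim follows by induction.
\end{proof}

\subsection{A test function}

\begin{lemma}\label{lem:test}
For every vertex $\vv$ of $\Q$ and every $\kappa>0$ there is $\varphi\in H^1(\Q)$ with
$\varphi(\vv)=1$ and $\|\varphi'\|_2^2\le\kappa$.
\end{lemma}

\begin{proof}
Exactly $4(2k+1)$ edges join a vertex at distance $k$ from $\vv$ to one at distance
$k+1$. Set $S_N:=\sum_{k=0}^{N-1}(2k+1)^{-1}$. Let $f$ be the continuous function with
$f(0)=1$, with slope $-1/((2k+1)S_N)$ on $(k,k+1)$ for $0\le k<N$, and with $f=0$ on
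$[N,+\infty)$. Then $\varphi:=f(\operatorname{dist}(\cdot,\vv))$ satisfies
\[
\|\varphi'\|_2^2=\sum_{k=0}^{N-1}\frac{4(2k+1)}{(2k+1)^2S_N^2}=\frac4{S_N},
\]
which tends to $0$ as $N\to+\infty$.
\end{proof}

\section{The grid $\Q$ with $V$ finite: proof of Theorem \ref{thm:main}}\label{sec:fin}

For $\mu>0$, consider the (possibly empty) set
\[
A_\mu:=\big\{u\in H^1(\Q)\setminus\{0\}\,:\,\|u\|_2^2\le\mu,\ E(u)\le0\big\}.
\]
A nonzero function in $H^1(\Q)$ is not constant, so no $u\in A_\mu$ vanishes
identically on $V$. Since $q>2$, we have
\begin{equation}\label{scal}
E(tu)<t^2E(u)\qquad\text{whenever $t>1$ and $u\not\equiv0$ on $V$.}
\end{equation}

\begin{lemma}\label{lem:cpt}
The set $A_\mu$ is weakly sequentially compact in $H^1(\Q)$, and $E$ is weakly
sequentially lower semicontinuous.
\end{lemma}

\begin{proof}
Let $u\in A_\mu$, $M:=\max_V|u|>0$ and $d:=\#V$. From $E(u)\le0$ we get
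$\|u'\|_2^2\le dM^q$. Inserting this in Lemma \ref{lem:GN} gives
\[
M^{\,n-\frac q2(n-1)}\le C_n\,d^{\frac{n-1}2}\sqrt\mu\qquad\forall n\ge2 .
\]
The exponent of $M$ is positive for $n=2$, because $q<4$, and it is negative for
$n>q/(q-2)$. Therefore $c\le M\le C$, with constants $c,C>0$ independent of
$u\in A_\mu$.

The upper bound shows that $A_\mu$ is bounded in $H^1(\Q)$, so every sequence in
$A_\mu$ has a weakly convergent subsequence. Point evaluations are bounded linear
functionals, so weak convergence implies convergence on the finite set $V$. Thus $E$ is
weakly lower semicontinuous, and the limit $u$ satisfies $\|u\|_2^2\le\mu$, $E(u)\le0$
and $\max_V|u|\ge c$. Hence $u\in A_\mu$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Define
\begin{equation}\label{mustar}
\mu_q^*:=\inf\big\{\|u\|_2^2\,:\,u\in H^1(\Q)\setminus\{0\},\ E(u)\le0\big\}.
\end{equation}

\smallskip
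\emph{Step 1: the critical mass.} Take $\varphi$ as in Lemma \ref{lem:test}, with
$\vv\in V$ and $\kappa=1/4$. If $t^{q-2}=1/2$, then
$E(t\varphi)\le t^2\big(\frac18-\frac1{2q}\big)<0$. Therefore
\[
\mu_q^*\le4^{-\frac1{q-2}}\|\varphi\|_2^2 .
\]
As $\varphi$ does not depend on $q$, this shows that $\mu_q^*$ is finite and tends to
$0$ as $q\to2^+$. By Lemma \ref{lem:cpt}, the infimum \eqref{mustar} is attained by
some $u_*\ne0$. In particular, $\mu_q^*>0$.

\smallskip
\emph{Step 2: the case $\mu<\mu_q^*$.} Take $\varphi$ as in Lemma \ref{lem:test}, now
with $\kappa$ arbitrary. Lemma \ref{lem:GN} gives $1\le2\|\varphi\|_2\|\varphi'\|_2$,
so that
\[
\EE(\mu)\le E\Big(\frac{\sqrt\mu\,\varphi}{\|\varphi\|_2}\Big)
\le\frac\mu2\,\frac{\|\varphi'\|_2^2}{\|\varphi\|_2^2}\le2\mu\kappa^2 .
\]
Hence $\EE(\mu)\le0$ for every $\mu>0$. If $\mu<\mu_q^*$, then $E>0$ on $H^1_\mu(\Q)$
by \eqref{mustar}. So $\EE(\mu)=0$, and this value is not attained.

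\smallskip
\emph{Step 3: the case $\mu\ge\mu_q^*$.} Now $A_\mu$ contains $u_*$, so by Lemma
\ref{lem:cpt} the energy has a minimizer $u$ on $A_\mu$. If $\|u\|_2^2<\mu$, then by
\eqref{scal} we would have $tu\in A_\mu$ and $E(tu)<E(u)$ for $t>1$ close to $1$. Thus
$u\in H^1_\mu(\Q)$. The functions in $H^1_\mu(\Q)\setminus A_\mu$ have positive energy,
so $u$ is a ground state.

If $\mu>\mu_q^*$, then $\EE(\mu)\le E(\sqrt{\mu/\mu_q^*}\,u_*)<0$ by \eqref{scal}.
Finally, no function of mass $\mu_q^*$ has negative energy, since multiplying it by
some $t<1$ close to $1$ would contradict \eqref{mustar}. Hence $\EE(\mu_q^*)=0$.
\end{proof}

\section{Other graphs and periodic defects: proof of Theorem \ref{thm:other}}
\label{sec:other}

A \emph{$\Z$-periodic graph} is a chain of copies $\K_i$, $i\in\Z$, of a compact
connected graph $\K$. Two disjoint nonempty sets of vertices $D,D'$ of $\K$ and a
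bijection between them are fixed, and the copy of $D$ in $\K_i$ is glued to the copy of
$D'$ in $\K_{i+1}$. A set of vertices is \emph{$\Z$-periodic} if it is invariant under
the shift $\tau:\K_i\to\K_{i+1}$. On $\Q$, a set of vertices is \emph{$\Z$-periodic} if
it is invariant under a nonzero translation and lies in a strip parallel to it. It is
\emph{$\Z^2$-periodic} if it is invariant under two independent translations.

In all these cases, and also when $V$ is finite, the following holds:
\begin{itemize}
\item[(P)] $V$ is the union of finitely many orbits of a group of automorphisms of $\G$.
\end{itemize}

We define $A_\mu$ on $\G$ as in Section \ref{sec:fin}, and \eqref{scal} remains valid.
Fix $\ell>0$ smaller than half the length of every edge, and attach to each vertex
$\vv$ an initial segment $I_\vv$, of length $\ell$, of an incident edge. These segments
are disjoint, and $u(\vv)^2\le\ell^{-1}\int_{I_\vv}u^2+2\int_{I_\vv}|uu'|$. So
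$\|u\|_2^2\le\mu$ implies
\[
\sum_{\vv}u(\vv)^2\le\frac\mu\ell+2\sqrt\mu\,\|u'\|_2,\qquad
E(u)\ge\frac12\|u'\|_2^2-\frac1q\Big(\frac\mu\ell+2\sqrt\mu\,\|u'\|_2\Big)^{q/2}.
\]
Since $q<4$, it follows that $\EE(\mu)>-\infty$, that $A_\mu$ is bounded in $H^1(\G)$,
and that for some constant $K_\mu$
\begin{equation}\label{trace}
\sum_{\vv}u(\vv)^2\le K_\mu\qquad\forall u\in A_\mu .
\end{equation}

The next lemma is the standard splitting argument, as in \cite{ADST,BDS}. It uses the
Brezis--Lieb lemma \cite{BL} in this form: if $f_k$ is bounded in $\ell^q(V)$ and
$f_k\to f$ pointwise, then $\sum|f_k|^q-\sum|f_k-f|^q\to\sum|f|^q$.

\begin{lemma}\label{lem:ex}
If {\rm(P)} holds and $\EE(\mu)<0$, then ground states of mass $\mu$ exist.
\end{lemma}

\begin{proof}
Take a minimizing sequence $(u_k)\subset A_\mu\cap H^1_\mu(\G)$. By \eqref{trace},
$-qE(u_k)\le K_\mu\sup_V|u_k|^{q-2}$, so $\sup_V|u_k|$ stays away from zero. By (P),
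after composing with automorphisms and passing to a subsequence, $u_k$ converges weakly
to some $u$ with $u\not\equiv0$ on $V$. Set $m:=\|u\|_2^2\in(0,\mu]$. Weak convergence
and the Brezis--Lieb lemma give
\[
\|u_k-u\|_2^2\to\mu-m,\qquad E(u_k)=E(u)+E(u_k-u)+o(1).
\]
Rescaling to mass $\mu$ shows that $E(w)\ge\mu^{-1}\|w\|_2^2\,\EE(\mu)$ whenever
$\|w\|_2^2\le\mu$. Taking $w=u_k-u$, we obtain $E(u)\le\frac m\mu\EE(\mu)$. If $m<\mu$,
then \eqref{scal} would give $E(\sqrt{\mu/m}\,u)<\EE(\mu)$, which is impossible. So
$m=\mu$ and $u$ is a ground state.
\end{proof}

\begin{lemma}\label{lem:neg}
Let $B_R$ be the ball of radius $R$ about some $\vv\in V$. Suppose that its length
satisfies $|B_R|\le CR^a$ and that $\#(V\cap B_R)\ge cR^b$, for all large $R$ and some
$c,C>0$. If $aq<2(2+b)$, then $\EE(\mu)<0$ for every $\mu>0$.
\end{lemma}

\begin{proof}
Let $u:=t\,(1-\operatorname{dist}(\cdot,\vv)/R)_+$, with $t>0$ chosen so that $u$ has
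mass $\mu$. Then $t^2\ge\mu/|B_R|$, $|u'|\le t/R$, and $u\ge t/2$ on $B_{R/2}$. Hence,
for some $c',C'>0$ independent of $R$,
\[
t^{-2}E(u)\le C'R^{a-2}-c'R^{\,b-\frac a2(q-2)},
\]
which is negative for large $R$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:other}]
\emph{Part 1: proof of (i) and (ii).} The graphs in (i) satisfy $|B_R|\le CR$ for large
$R$. In the periodic case this is because crossing a cell takes length at least
$\operatorname{dist}(D,D')>0$. So Lemma \ref{lem:neg} applies with $(a,b)=(1,0)$. On
$\Q$, it applies with $(a,b)=(2,2)$ if $V$ is $\Z^2$-periodic, and with $(a,b)=(2,1)$
if $V$ is $\Z$-periodic and $q<3$. Existence follows from Lemma \ref{lem:ex}.

\smallskip
\emph{Part 2: proof of (iii).} Define $\mu_q^*$ by \eqref{mustar}; it is finite, as in
Step 1 of Section \ref{sec:fin}. Exchanging the axes if necessary, we may assume that
the strip containing $V$ is not horizontal. Then each horizontal line contains at most
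$N$ points of $V$, for some $N$. On each line, $|u|^3$ is bounded by the integral of
$|(u^3)'|$ over that line. For $u\in A_1$, \eqref{trace} and Lemma \ref{lem:GN}
therefore give
\[
\|u'\|_2^2\le K_1^{\frac{q-3}2}\sum_{\vv\in V}|u(\vv)|^3
\le K_1^{\frac{q-3}2}NC_3\|u\|_2\|u'\|_2^2 .
\]
Thus $\|u\|_2$ is bounded away from zero on $A_1$, and $\mu_q^*>0$.

Step 2 of Section \ref{sec:fin}, and the argument for $\EE(\mu_q^*)\ge0$ in Step 3, do
not use the finiteness of $V$. They settle the case $\mu\le\mu_q^*$. If $\mu>\mu_q^*$,
then $A_\mu$ contains a function of mass less than $\mu$. So $\EE(\mu)<0$ by
\eqref{scal}, and Lemma \ref{lem:ex} applies.

\smallskip
\emph{Part 3: proof of (iv).} A ground state $u$ has no zeros. Indeed, $|u|$ is also a
ground state and solves \eqref{prob}. At a zero of $|u|$, its outgoing derivatives are
nonnegative and add up to zero, so they all vanish. Then $u$ vanishes on the adjacent
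edges, and by connectedness on all of $\G$, which is impossible.

On a $\Z$-periodic graph, let $W$ consist of one vertex. On $\Q$, let $W$ be
$\{(0,0)\}$ or $\{0\}\times\Z$, and let $\tau$ be the horizontal unit translation. Set
$V:=\bigcup_{k\ne0}\tau^kW$, and suppose that $u$ is a ground state. The numbers
$s_k:=\sum_{\vv\in\tau^kW}|u(\vv)|^q$ are positive and have a finite sum, so $s_k<s_0$
for some $k$. Then $E(u\circ\tau^k)-E(u)=(s_k-s_0)/q<0$, a contradiction.
\end{proof}

\appendix

\section{Radial symmetry}\label{app}

This appendix is not needed for the proofs above. It refers to the arXiv version of
\cite{BDS}, which we have not compared with the journal version.

The proof of \cite[Theorem 1.3]{BDS} uses \cite[Lemma 5.6]{BDS}, where a function
$u\in H^1(\Q)$ is replaced by its mean over the edges at a given distance from a
vertex. This mean need not be continuous. For example, let $u$ equal $1$ at $(2,0)$ and
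$0$ at all other vertices. Its mean about the origin tends to $1/12$ as the radius
increases to $2$, and to $3/20$ as the radius decreases to $2$. Theorem \ref{thm:main}
shows that the threshold theorem is unaffected. However, the radial symmetry of ground
states, deduced from the same lemma in \cite[Proposition 1.4]{BDS}, does not hold.

\begin{proposition}
If $\G=\Q$ and $V=\{(0,0)\}$, no ground state is a function of the distance from the
origin.
\end{proposition}

\begin{proof}
Suppose that $u(x,y)=f(|x|+|y|)$ is a ground state of mass $\mu$. Since $u$ has no
zeros, we may assume $f>0$. Testing \eqref{prob} with $u$ and using $E(u)\le0$ gives
$\lambda\mu=f(0)^q-\|u'\|_2^2>0$. For $k\ge2$, the vertex conditions at $(k,0)$ and at
$(k-1,1)$ read
\[
f'_-(k)=3f'_+(k),\qquad 2f'_-(k)=2f'_+(k).
\]
Hence $f'_+(2)=f'_-(3)=0$, which contradicts $f''=\lambda f>0$ on $(2,3)$.
\end{proof}

\end{document}
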